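# A packing proof of Baker's Khintchine theorem for overlapping iterated function systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker proved that typical members of several families of overlapping iterated function systems satisfy an analogue of Khintchine's theorem. We give a short proof of his theorem at full strength. A greedy packing argument replaces the separated subsets, the intersection estimates between different levels, and the divergence Borel–Cantelli lemma. The proof also gives more: the limsup sets have full mass for the projected measure, and any fixed approximating function with divergent sum is allowed.

## 1. Introduction

### 1.1 Notation

Balls are closed. We normalise Lebesgue measure $\mathcal L$ on $\mathbb R^d$ so that a ball of radius $r$ has volume $r^d$.

Let $\Sigma=\{1,\dots,l\}^{\mathbb N}$. A finite word $u$ has length $|u|$ and cylinder $[u]$, and $u^-$ is $u$ without its last letter. For $\omega,\tau\in\Sigma$, we write $\omega|k$ for the prefix of length $k$ and $\omega\wedge\tau$ for the longest common prefix.

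Throughout, $m$ is a shift-invariant ergodic probability measure on $\Sigma$ with entropy $\mathfrak h>0$. We assume that it is *slowly decaying*:
$$c:=\operatorname*{ess\,inf}_{\omega}\ \inf_{k\ge1}\frac{m[\omega|(k+1)]}{m[\omega|k]}>0 .$$
The words of level $n$ are
$$L_n=\{u:\ 0<m[u]\le c^n<m[u^-]\}.$$
(Baker also admits null cylinders, which contribute only balls of radius zero.) For the uniform Bernoulli measure, $L_n$ is the set of words of length $n$.

An iterated function system $\{\phi_1,\dots,\phi_l\}$ on $\mathbb R^d$ has an attractor $X$ and a continuous surjective coding map $\pi:\Sigma\to X$. Put $\mu=m\circ\pi^{-1}$ and $\phi_u=\phi_{u_1}\circ\dots\circ\phi_{u_{|u|}}$. Given $a\in\Sigma$, let
$$x_u=\pi(ua),$$
so that $x_u=\phi_u(z)$ with $z=\pi(a)$. For nonnegative functions $h$ on $\mathbb N$ and $\Psi$ on words, define
$$U(a,h)=\limsup_{n\to\infty}\bigcup_{u\in L_n}B\big(x_u,(m[u]h(n))^{1/d}\big),$$
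$$W(a,\Psi)=\{x:\ |x-x_u|\le\Psi(u)\text{ for infinitely many }u\}.$$

The class $H$ consists of those $h$ for which there is $\varepsilon>0$ such that $\sum_{n\in S}h(n)=\infty$ whenever $S\subset\mathbb N$ has upper density greater than $1-\varepsilon$. It contains $1$ and $1/n$, and it is closed under positive multiples.

We call $\Psi$ *equivalent to* $(m,h)$ if $\Psi(u)\asymp(m[u]h(n))^{1/d}$ uniformly in $n$ and $u\in L_n$. We call it *weakly decaying* if $\inf_{i,u}\Psi(iu)/\Psi(u)>0$. The class $\Upsilon_m$ consists of the weakly decaying $\Psi$ that are equivalent to $(m,h)$ for some $h\in H$.

### 1.2 The theorem

Let $D=\{d_1,\dots,d_l\}$ be a set of $l$ real numbers, and consider $\phi_i(x)=\lambda x+d_i$ on $\mathbb R$. Let $\alpha$ be the infimum of the double zeros in $(0,1)$ of nonzero power series with coefficients in $D-D$. Put $\alpha=1$ if there are none.

**Theorem A** (Baker [1, Theorem 2.2]). *Fix $a\in\Sigma$. For almost every $\lambda\in(e^{-\mathfrak h},\alpha)$:*

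*(i) $\mathcal L(U(a,h))>0$ for every $h\in H$;*

*(ii) $\mathcal L(X\setminus W(a,\Psi))=0$ for every $\Psi\in\Upsilon_m$.*

*If $m$ is the uniform Bernoulli measure, then for almost every $\lambda\in(1/l,\alpha)$ both conclusions hold for all $a$ simultaneously, that is, for all $z\in X$.*

These are the four statements of Baker's theorem. Our proof also gives the following additions.

**Theorem B.**

1. *In Theorem A, conclusion (i) can be strengthened to: $\mu\ll\mathcal L$ and $\mu(U(a,h))=1$. If $m$ is Bernoulli with positive weights, then also $\mathcal L(X\setminus U(a,h))=0$, with no weak decay assumption.*
2. *Fix any $h_0\ge0$ with $\sum h_0(n)=\infty$. Theorem A and part 1 remain true when the positive multiples of $h_0$ are added to $H$. The exceptional set of $\lambda$ may depend on $h_0$.*

For example, $\alpha>0.668$ when $D=\{-1,1\}$ [14]. Fix any $h\ge 0$, monotone or not. Then for almost every $\lambda\in(1/2,0.668)$, the set of $x$ for which
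$$\Big|x-\sum_{j=0}^{n-1}\pm\lambda^j\Big|\le 2^{-n}h(n)$$
is solvable for infinitely many $n$ has full measure in $X$ if $\sum h(n)=\infty$. If the sum converges, this set is null by the first Borel–Cantelli lemma. The case $h(n)=1/n$ is [1, Theorem 1.1].

### 1.3 Earlier work and what is new

The only earlier proof of Theorem A that I know is Baker's. Baker and Troscheit [3] reuse its general machinery for random attractors. Baker and Koivusalo [2] treat related shrinking target sets with the same class $H$.

Baker's proof has the following steps, numbered as in the arXiv version of [1].

1. Count close pairs by transversality (Section 4.1).
2. Convert this count into large separated subsets, for a set of levels of large upper density (Lemmas 3.5 and 3.2).
3. Estimate the intersections of balls from every two levels, and sum these estimates to get quasi-independence on average (Proposition 3.4).
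4. Apply the Kochen–Stone lemma (Lemma 3.3).
5. Use a Cassels-type lemma to rescale the radii (Lemma 3.7).
6. Pass to full measure by a density argument (Proposition 3.8).

We keep steps 1 and 6, and Baker's idea of averaging over levels with Fatou's lemma. The separated subsets and steps 3–5 disappear, for two reasons.

- **Packing with a quota** (Lemma 1). We try to add a fixed small proportion of disjoint balls at each level. Divergence forces this process to get stuck, and at that moment the chosen balls give the required measure bound.
- **Localising in $\Sigma$** (Lemma 2). Applying the packing lemma to an arbitrary compact subset of $\Sigma$ gives full $\mu$-measure directly. Sets of full measure can be intersected, so no rescaling lemma is needed.

The pair count is the standard transversality computation [15, 12, 4]. The density step follows [1] and is related to an argument of Mauldin and Simon [10]. The conclusion of Lemma 1 is a form of the ubiquity theorem, which Beresnevich, Dickinson and Velani [5] prove through quasi-independence. The idea of finding fresh measure at each level appears in Boshernitzan and Chaika [6], for separated points and monotone radii; they trace it to Kurzweil. The quota makes both assumptions unnecessary. I have not seen this version of the argument elsewhere.

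Sections 2–4 contain the whole proof of Theorems A and B. Beyond basic measure theory, they use only the Shannon–McMillan–Breiman, Birkhoff and Lebesgue density theorems. Sections 5 and 6 are supplements. They derive Baker's companion results [1, Theorems 2.6, 2.9 and 2.10] from the same lemmas.

## 2. The packing lemma

For a finite set $P\subset\mathbb R^d$, let $N(P,s)$ be the union of the balls of volume $s$ centred at the points of $P$.

**Lemma 1.** *Let $0<c<1$, $S\subset\mathbb N$ and $g:S\to[0,1]$, with $\sum_{n\in S}g(n)=\infty$. Let $P_n$, $n\in S$, be finite subsets of one bounded set, with $\mathcal L(N(P_n,c^n))\ge\kappa$. Then*
$$\mathcal L\Big(\limsup_{n\in S}N(P_n,c^ng(n))\Big)\ge2^{-d}\kappa .$$

*Proof.* The set $V=\bigcup_{n\in S}N(P_n,c^ng(n))$ is bounded. It suffices to show that $\mathcal L(V)\ge2^{-d}\kappa$, since this can then be applied to every tail of $S$.

Fix $\varepsilon>0$ and run through $n\in S$ in increasing order. At stage $n$, try to choose, one at a time, $\lfloor\varepsilon c^{-n}\rfloor$ balls of volume $c^ng(n)$ with centres in $P_n$. Each must be disjoint from all balls chosen so far, at this or any earlier stage.

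If this always succeeded, $V$ would contain disjoint balls of total volume at least $\sum_{n\in S}(\varepsilon g(n)-c^n)=\infty$. So the process gets stuck at some stage $n$. Let $B(p_i,r_i)$, $1\le i\le k$, be the balls chosen up to that moment. Summing the quotas gives $k\le\varepsilon c^{-n}/(1-c)$.

Every $p\in P_n$ lies within $r_i+c^{n/d}$ of some $p_i$, since otherwise its ball could have been chosen. Hence the balls $B(p_i,r_i+2c^{n/d})$ cover $N(P_n,c^n)$, and
$$\kappa\le\sum_{i=1}^k(r_i+2c^{n/d})^d\le2^d\sum_{i=1}^k r_i^d+4^dkc^n\le2^d\mathcal L(V)+\frac{4^d\varepsilon}{1-c}.$$
Let $\varepsilon\to0$. ∎

## 3. From close pairs to full measure

We first record the basic properties of $L_n$. By the Shannon–McMillan–Breiman theorem, $m[\omega|k]\to0$ almost everywhere. Hence $c<1$, and the cylinders of $L_n$, which are disjoint, cover almost all of $\Sigma$. Let $b$ be the minimum of $c$ and the nonzero numbers among $m[1],\dots,m[l]$. Slow decay gives
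$$bc^n\le m[u]\le c^n\qquad(u\in L_n).\tag{1}$$
In particular, $\min_{u\in L_n}|u|\to\infty$.

In this section $\pi:\Sigma\to\mathbb R^d$ is any continuous map. The definitions of $x_u$, $\mu$, $U$ and $W$ still make sense. For $G\subset\Sigma$, let $L_n(G)$ be the set of $u\in L_n$ whose cylinder meets $G$, and put
$$e_n(G)=c^n\,\#\{(u,v)\in L_n(G)^2:\ |x_u-x_v|\le2c^{n/d}\}.$$

**Lemma 2.** *Let $G\subset\Sigma$ be Borel. Suppose that $e_n(G)\le K$ for all $n\in S$, and that $\sum_{n\in S}h(n)=\infty$. Then, for every Borel set $Z\subset\mathbb R^d$,*
$$\mathcal L(Z\cap U(a,h))=0\quad\Longrightarrow\quad m(G\cap\pi^{-1}Z)=0 .$$

*Proof.* Suppose that $m(G\cap\pi^{-1}Z)>0$, and choose a compact set $F\subset G\cap\pi^{-1}Z$ with $m(F)>0$. Put
$$P_n=\{x_u:u\in L_n(F)\},\qquad f_n=\sum_{u\in L_n(F)}\mathbf 1_{B(x_u,\,c^{n/d})}.$$
By (1), $\int f_n=c^n\#L_n(F)\ge m(F)$. Expanding the square gives $\int f_n^2\le e_n(G)$. By Cauchy–Schwarz,
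$$\mathcal L(N(P_n,c^n))\ge m(F)^2/e_n(G).\tag{2}$$

Lemma 1, with $g=\min(bh,1)$, shows that $Y=\limsup_{n\in S}N(P_n,c^ng(n))$ has positive measure. By (1), $Y\subset U(a,h)$.

For $u\in L_n(F)$, the sequence $ua$ shares its first $|u|$ letters with a point of $F$. Uniform continuity of $\pi$ therefore gives $\max_{p\in P_n}\operatorname{dist}(p,\pi F)\to0$. Since $\pi F$ is closed, $Y\subset\pi F\subset Z$. Thus $\mathcal L(Z\cap U(a,h))>0$. ∎

Now let $\pi=\pi_t$ depend measurably on a parameter $t$ in a finite measure space $(\Omega,\eta)$. Given $\beta_1,\dots,\beta_l\in(0,1)$, write $\beta_u=\prod_j\beta_{u_j}$.

**Proposition 3.** *Suppose that $\mathfrak h>-\sum_i m[i]\log\beta_i$, and that for some constant $C$,*
$$\eta\{t:\ |\pi_t(\omega)-\pi_t(\tau)|\le r\}\le\frac{Cr^d}{\beta_{\omega\wedge\tau}}\qquad(\omega\ne\tau,\ r>0).\tag{T}$$
*Fix $a\in\Sigma$. Then for almost every $t$ we have $\mu\ll\mathcal L$, and $\mu(U(a,h))=1$ for every $h\in H$.*

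*If the differences $x_u-x_v$, for $u,v$ of the same level, do not depend on $a$, then one exceptional set serves for all $a$.*

*Proof.* For $M\in\mathbb N$, let
$$G_M=\Big\{\omega:\ \sum_{k\ge0}\frac{m[\omega|k]}{\beta_{\omega|k}}\le M\Big\}.$$
By the Shannon–McMillan–Breiman and Birkhoff theorems, the terms of this series decay exponentially for almost every $\omega$. So $m(G_M)\to1$.

Fix $M$ and write $e_n=e_n(G_M)$. Let $u\in L_n(G_M)$, and pick $\omega\in[u]\cap G_M$. For any other $v\in L_n$, we have $ua\wedge va=\omega|k$ for some $k<|u|$, and $v$ begins with $\omega|k$. By (1), at most $m[\omega|k]/(bc^n)$ words of $L_n$ begin in this way. So (T) gives
$$\sum_{v\in L_n\setminus\{u\}}\eta\{t:|x_u-x_v|\le2c^{n/d}\}\le\sum_{k\ge0}\frac{m[\omega|k]}{bc^n}\cdot\frac{2^dCc^n}{\beta_{\omega|k}}\le\frac{2^dCM}{b}.$$
Add the term $v=u$, sum over $u$, and use $c^n\#L_n\le1/b$. This yields
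$$\sup_n\int e_n\,d\eta<\infty.\tag{3}$$
By Fatou's lemma, for almost every $t$ and every $M$,
$$K_M(t):=\liminf_{N\to\infty}\frac1N\sum_{n\le N}e_n<\infty.\tag{4}$$

Fix such a $t$, and let $h\in H$. The set $S=\{n:e_n\le K\}$ has upper density at least $1-K_M(t)/K$, so $\sum_{n\in S}h(n)=\infty$ when $K$ is large. Thus Lemma 2 applies to every $G_M$. It follows that $\mu(Z)=0$ whenever $\mathcal L(Z\cap U(a,h))=0$.

Taking $Z$ to be a Lebesgue null set gives $\mu\ll\mathcal L$. Taking $Z$ to be the complement of $U(a,h)$ gives $\mu(U(a,h))=1$. Finally, condition (4) involves $a$ only through the differences $x_u-x_v$. ∎

## 4. Proof of Theorems A and B

Here $d=1$ and $\pi_\lambda(\omega)=\sum_{j\ge1}d_{\omega_j}\lambda^{j-1}$. It suffices to treat a compact interval $I=[\lambda_0,\lambda_1]\subset(e^{-\mathfrak h},\alpha)$.

**Transversality** (as in Solomyak [15]). The power series $g$ with coefficients in $D-D$ and $g(0)\neq0$ form a compact set in the product topology. The map $(g,\lambda)\mapsto(g(\lambda),g'(\lambda))$ is continuous for $\lambda\in I$, and it never equals $(0,0)$. So $\max(|g|,|g'|)\ge2\delta$ on $I$, for some $\delta>0$ independent of $g$.

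The derivatives $g'$ and $g''$ are uniformly bounded on $I$. We can therefore cut $I$ into finitely many intervals on which every $g$ and $g'$ varies by at most $\delta$. On each piece, either $|g|\ge\delta$ throughout or $|g'|\ge\delta$ throughout. So for $r<\delta$, the set $\{|g|\le r\}$ meets each piece in length at most $2r/\delta$. Hence
$$\mathcal L\{\lambda\in I:|g(\lambda)|\le r\}\le Cr\qquad\text{for all }r>0,$$
with $C$ independent of $g$.

For $\omega\ne\tau$ we have $\pi_\lambda(\omega)-\pi_\lambda(\tau)=\lambda^{|\omega\wedge\tau|}g(\lambda)$ for such a series $g$. So (T) holds with every $\beta_i=\lambda_0$.

**Conclusion (i).** Since $\mathfrak h>-\log\lambda_0$, Proposition 3 applies. For almost every $\lambda$ it gives $\mu\ll\mathcal L$ and $\mu(U(a,h))=1$ for all $h\in H$. This implies (i).

If $m$ is uniform, changing $a$ translates all points of level $n$ by the same amount. So the conclusion then holds for all $a$ simultaneously.

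**Conclusion (ii).** Fix any $\lambda$ and $a$ for which the conclusion of Proposition 3 holds. We claim:

> $(\ast)$ If $Y$ is Borel and $\mu(\phi_w^{-1}Y)=1$ for every word $w$, then $\mathcal L(X\setminus Y)=0$.

Indeed, $E=X\cap\bigcap_w\phi_w^{-1}Y$ has $\mu(E)=1$, so $\mathcal L(E)>0$. Let $Q\supset X$ be a ball. Since $\phi_w(E)\subset Y$,
$$\mathcal L(Y\cap\phi_wQ)\ge\gamma\,\mathcal L(\phi_wQ)\quad\text{for all }w,\qquad\text{where }\gamma=\mathcal L(E)/\mathcal L(Q)>0.\tag{5}$$
Each point $\pi(\omega)$ of $X$ lies in the arbitrarily small balls $\phi_{\omega|n}Q$. So no point of $X$ is a density point of the complement of $Y$. The Lebesgue density theorem proves $(\ast)$.

Now let $\Psi\in\Upsilon_m$. We keep $d$ in the notation for later use. Choose $h\in H$ and $\theta>0$ such that $\Psi(iu)\ge\theta\Psi(u)$ for all $i,u$, and $\Psi(u)\ge\theta(m[u]h(n))^{1/d}$ for $u\in L_n$.

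Given a word $w$, put $h_w=\theta^{d(|w|+1)}h\in H$. If $x\in U(a,h_w)$, then for infinitely many $u$,
$$|\phi_w(x)-x_{wu}|\le|x-x_u|\le\theta^{|w|}\Psi(u)\le\Psi(wu).$$
Thus $\phi_w^{-1}W(a,\Psi)$ contains $U(a,h_w)$, which has full $\mu$-measure. Now $(\ast)$ gives (ii), and Theorem A is proved. ∎

**Proof of Theorem B.** The first assertion of part 1 was proved above. If $m$ is Bernoulli with positive weights, then $\mu\ge m[w]\,\mu\circ\phi_w^{-1}$ for every $w$. Hence $\mu(U(a,h))=1$ implies $\mu(\phi_w^{-1}U(a,h))=1$, and $(\ast)$ gives the second assertion.

For part 2, apply Fatou's lemma and (3) to weighted averages. For almost every parameter and every $M$,
$$\liminf_{N\to\infty}\frac{\sum_{n\le N}h_0(n)e_n}{\sum_{n\le N}h_0(n)}<\infty .$$
Let $K$ exceed twice this lower limit. For infinitely many $N$, the levels with $e_n\le K$ carry at least half of $\sum_{n\le N}h_0(n)$. Hence $\sum_{n:\,e_n\le K}h_0(n)=\infty$. This divergence and closure under positive multiples are the only properties of $H$ that we used. ∎

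## 5. Supplement: the affine and random families

Let $A_1,\dots,A_l$ be invertible $d\times d$ matrices of norm less than $1$, and write $A_u=A_{u_1}\cdots A_{u_{|u|}}$. Put $\beta_i=|\det A_i|$, and assume in this section that
$$\mathfrak h>-\sum_i m[i]\log\beta_i .$$
By Birkhoff's theorem, the right side is minus the sum of the Lyapunov exponents. So this is Baker's hypothesis.

### 5.1 Varying translations

**Theorem C** ([1, Theorem 2.6]). *Suppose that $\rho=\max_i\|A_i\|<1/2$, and let $\phi_i(x)=A_ix+t_i$. Fix $a\in\Sigma$. For almost every $t\in\mathbb R^{ld}$, conclusion (i) holds. So does (ii), provided that the $A_i$ are similarities, or are simultaneously diagonalisable, or are all equal. If $m$ is uniform and the $A_i$ are equal, both conclusions hold for all $a$ simultaneously.*

For (ii) with arbitrary equal matrices, Baker assumes $d=2$. We do not need this restriction.

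*Proof.* We check (T) on a ball $\Omega\subset\mathbb R^{ld}$. This estimate is standard [7, 16, 9]. We have $\pi_t(\omega)=\sum_{k\ge0}A_{\omega|k}t_{\omega_{k+1}}$.

Suppose first that $\omega_1=i\ne j=\tau_1$. Replacing $(t_i,t_j)$ by $(t_i+y/2,\,t_j-y/2)$ changes $\pi_t(\omega)-\pi_t(\tau)$ by $y+Ry$, where $R$ is linear and $\|R\|\le\sum_{k\ge1}\rho^k<1$. So $|\det(\mathrm{Id}+R)|$ is uniformly bounded below. By Fubini's theorem, for every Borel set $E$,
$$\eta\{t\in\Omega:\pi_t(\omega)-\pi_t(\tau)\in E\}\le C\mathcal L(E).$$
For a general pair, remove the common prefix and take $E=A_{\omega\wedge\tau}^{-1}B(0,r)$. This gives (T).

The rest of Section 4 applies unchanged once we deduce $(\ast)$ from (5). For similarities, the proof above works as written.

*Equal matrices.* Let $F\subset X\setminus Y$ be compact. The sets $\phi_wQ$ with $|w|=n$ are translates of one ellipsoid. Among those meeting $F$, take a maximal disjoint family, with union $T_n$. The concentric triples of its members cover $F$. By (5),
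$$\mathcal L(F)\le3^d\mathcal L(T_n)\le3^d\gamma^{-1}\mathcal L(T_n\setminus F).$$
The right side tends to $0$, because $T_n$ lies in an $o(1)$-neighbourhood of the compact set $F$. Hence $\mathcal L(X\setminus Y)=0$.

*Simultaneously diagonalisable matrices.* In suitable real coordinates, the $A_i$ have a common block diagonal form. The blocks are scalars or, for complex eigenvalues, planar similarities. Take $Q\supset X$ to be a corresponding product of intervals and discs. Then (5) still holds, and each $\phi_wQ$ fills a fixed proportion of the smallest axis-parallel box containing it.

As in [13], we now use a different density basis. Saks's strong density theorem [8] states that a measurable set has density $1$ at almost all of its points, along axis-parallel boxes that contain the point and have diameter tending to $0$. Applied to $X\setminus Y$, it gives $(\ast)$. ∎

### 5.2 Random perturbations

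Fix $t_1,\dots,t_l$. Let the vectors $y_w$, indexed by nonempty words, be independent and identically distributed, with a bounded, compactly supported density. Put
$$\pi_y(\omega)=\sum_{k\ge0}A_{\omega|k}\big(t_{\omega_{k+1}}+y_{\omega|(k+1)}\big).$$
Baker takes this model and its transversality estimate from [9]. He does not state the boundedness of the density explicitly; we assume it here.

**Theorem D** ([1, Theorem 2.9]). *Fix $a\in\Sigma$. Almost surely, $U(a,h)$ and $W(a,\Psi)$ have positive measure for all $h\in H$ and all $\Psi$ equivalent to $(m,h)$. If $m$ is uniform and all $A_i=A$, this holds for all $a$ simultaneously.*

*Proof.* Let $k=|\omega\wedge\tau|$. The variable $y_{\omega|(k+1)}$ occurs exactly once in $\pi_y(\omega)-\pi_y(\tau)$, with coefficient $A_{\omega\wedge\tau}$. Conditioning on all other variables gives (T). The first assertion now follows from Proposition 3, since $W(a,\Psi)\supset U(a,\varepsilon h)$ for small $\varepsilon>0$.

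The second assertion needs an extra argument, because here $x_u-x_v$ depends on $a$. Let $\ell_n(a)$ be the measure of $N(\{\pi_y(ua):|u|=n\},\,l^{-n})$. Condition on $(y_w)_{|w|\le n}$. The $l^n$ centres are then independent, and their joint law depends on $a$ only through a common translation. So the conditional mean $\bar\ell_n$ of $\ell_n(a)$ does not depend on $a$.

McDiarmid's inequality [11] states that a function of $N$ independent variables, which changes by at most $\delta$ when one variable changes, deviates from its mean by $s$ or more with probability at most $2e^{-2s^2/(N\delta^2)}$. Moving one centre changes $\ell_n(a)$ by at most $l^{-n}$. Therefore
$$\mathbb P\big(|\ell_n(a)-\bar\ell_n|\ge1/n\big)\le2e^{-2l^n/n^2}.$$

Changing $a$ after its first $n^2$ letters changes $\ell_n(a)$ by $O(l^n\|A\|^{n^2})=o(1)$. Take a union bound over the $l^{n^2}$ prefixes and apply the first Borel–Cantelli lemma. This shows that $\sup_a|\ell_n(a)-\bar\ell_n|\to0$ almost surely.

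In this case $G_M=\Sigma$ for large $M$. Apply (2) and (4) to one fixed sequence $a'$. Almost surely, the upper density of $\{n:\ell_n(a')\ge1/K\}$ tends to $1$ as $K\to\infty$. For all large $n$ in this set, $\ell_n(a)\ge1/(2K)$ for every $a$. Lemma 1 with $g=\min(h,1)$ completes the proof. ∎

## 6. Supplement: the four-map family

For $t\in[0,1]$, consider the maps $x/2$, $(x+1)/2$, $(x+t)/2$ and $(x+1+t)/2$, with $m$ uniform. The attractor is $[0,1+t]$. Call $h$ *full* if $U(a,h)$ contains almost every point of $[0,1+t]$ for every $a$.

Define $H^*$ like $H$, with lower density in place of upper density. For irrational $t$, let $\zeta_j$ be its continued fraction digits and $q_j$ the denominators of its convergents.

**Theorem E** ([1, Theorem 2.10]).

1. *If $t$ is rational, then $\phi_u=\phi_v$ for some $u\neq v$, and $\dim_H U(a,1)<1$ for every $a$.*
2. *If $t$ is irrational, some $h$ with $h(n)\to0$ is full.*
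3. *If $t$ is badly approximable, every $h$ with divergent sum is full.*
4. *If $t$ is irrational and not badly approximable, there is an $h$ with divergent sum such that $U(a,h)$ is null for every $a$.*
5. *Let $t$ be irrational. Suppose that for every $\varepsilon>0$ there is $L$ such that, for all large $M$,*
$$\sum_{1\le j\le M,\ q_{j+1}/q_j\ge L}\log_2(\zeta_{j+1}+1)\le\varepsilon M .$$
*Then every $h\in H^*$ is full.*
6. *The conclusion of 5 holds almost everywhere for any ergodic invariant probability measure of the Gauss map for which $\log(\zeta_1+1)$ is integrable. In particular, it holds for Lebesgue almost every $t$.*

*Proof.* The points of level $n$ are $2^{-n}(z+p+qt)$, with integers $0\le p,q<2^n$. The measure $\mu$ is the convolution of the uniform distributions on $[0,1]$ and $[0,t]$. So it is equivalent to Lebesgue measure on $[0,1+t]$.

For irrational $t$ we use, as Baker does, three standard facts:

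- $q_j\ge2^{(j-1)/2}$;
- $q_{j+1}/q_j\le\zeta_{j+1}+1$;
- $|qt-p|>1/(2q_j)$ for all integers $p$ and $0<|q|<q_j$.

For $L\ge2$, let $S_L$ be the set of $n$ such that $[2^n,L2^n]$ contains some $q_j$. For $n\in S_L$, the points of level $n$ are at least $4^{-n}/(2L)$ apart, so $e_n(\Sigma)\le8L+1$. By Lemma 2, *$h$ is full whenever $\sum_{n\in S_L}h(n)=\infty$ for some $L$.*

*Parts 2 and 3.* The set $S_2$ is infinite. For part 2, let $h$ equal $1/k$ at its $k$th element and $0$ elsewhere. For part 3, note that $S_L=\mathbb N$ when $L$ is large.

*Part 5.* Choose $L\ge 2$ for the given $\varepsilon$. If $n\le N$ and $n\notin S_L$, then $q_j<2^n<q_{j+1}/L$ for some $0\le j\le2N$. Each such $j$ has $q_{j+1}/q_j\ge L$, and it accounts for at most $\log_2(\zeta_{j+1}+1)$ values of $n$. So $S_L$ has lower density at least $1-2\varepsilon$, and $\varepsilon$ is arbitrary.

*Part 6.* Apply Birkhoff's theorem to $\log_2(\zeta_1+1)\mathbf 1_{\{\zeta_1\ge L-1\}}$. Its integral tends to $0$ as $L\to\infty$, so the hypothesis of part 5 holds almost everywhere. The Gauss measure satisfies the integrability condition and is equivalent to Lebesgue measure.

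*Parts 1 and 4.* Suppose that $|t-r/s|\le\delta$, where $r/s\in[0,1]$ is a fraction. Then each point of level $n$ lies within $\delta$ of one of the points $2^{-n}(z+i/s)$, $0\le i<2s2^n$.

If $t=r/s$, the $4^n$ words of length $n$ give at most $2s2^n$ distinct maps. So two maps coincide when $n$ is large. Covering by these $O(2^n)$ intervals of radius $4^{-n}$ gives $\dim_HU(a,1)\le1/2$.

In part 4, for each $k$ we can take $\delta=4^{-k}s^{-2}$ with $s$ arbitrarily large. Choose such an $s$, and choose $n_k>n_{k-1}$ with $2^ks\le2^{n_k}<2^{k+1}s$. The intervals of radius $4^{-n_k}$ about the points of level $n_k$ have a union of length at most
$$4s2^{n_k}(\delta+4^{-n_k})\le12\cdot2^{-k},$$
for every $z$. Let $h$ be the indicator function of $\{n_1,n_2,\dots\}$, and apply the first Borel–Cantelli lemma. ∎
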